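\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\loo}{L_{\omega\omega}}
\newcommand{\Lg}{{\cal L}}
\newcommand{\QQ}{{\cal Q}}
\newcommand{\CC}{{\cal C}}
\newcommand{\mb}{{\mathfrak B}}
\newcommand{\mm}{{\mathfrak M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{{\mathbb E}}
\def\proof{\noindent{\bf Proof.}\hspace{1mm} }
\def\qed{\hfill$\Box$\medbreak}

\title{A Note on Logics with the Zero-One Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there is no strongest regular logic with the zero-one law on
finite relational structures. In fact, every property of finite graphs is
definable on almost all graphs from two Lindstr\"om quantifiers, each of
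which preserves the law. If a rate of convergence is prescribed, a
strongest logic exists exactly when the rate is not subpolynomial, and that
logic is then almost surely equivalent to first order logic.
\end{abstract}

Glebskii, Kogan, Liogon'kii and Talanov \cite{GKLT} and Fagin \cite{Fag}
proved that a first order sentence holds either in almost all finite
relational structures or in almost none. Blass and Harary \cite{BH} asked
for stronger logics with this zero-one law, and many have been found, for
random structures or for random graphs. Among them are infinitary logic
with finitely many variables \cite{KV} and the extensions of first order
logic by quantifiers for rigidity \cite{DG} and for connectivity and
colorability \cite{HS}. A quantifier for Hamiltonicity destroys the law
\cite{DG,HS}. Shelah \cite{Sh} constructed a logic which obeys the law on
random graphs and yet defines sets of vertices that first order logic does
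not. These results leave open whether there is a strongest logic with the
zero-one law, that is, whether the law admits a theorem like Lindstr\"om's
\cite{Lin}.

We prove (Corollary~\ref{fast}) that there is a strongest logic in which
probabilities converge at a given polynomial rate, and that it is almost
surely equivalent to first order logic. Our main result
(Theorem~\ref{main}) shows that this fails for every subpolynomial rate. In
particular, the zero-one law by itself has no strongest logic
(Corollary~\ref{none}).

Our terminology for logics is that of \cite{Ebb}. Vocabularies are finite
and relational, without symbols of arity $0$. Structures are finite unless
we say otherwise. Let $K$ be a class of $\sigma$-structures closed under
isomorphism. The Lindstr\"om quantifier $Q_K$ turns formulas
$\delta(x,\vec z)$ and $\phi_R(\vec x_R,\vec z)$, $R\in\sigma$, into a
formula with the free variables $\vec z$. This formula says that $\delta$
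defines a non-empty set and that this set, with the relations defined on it
by the $\phi_R$, belongs to $K$. A {\em logic} is an extension $\loo(\QQ)$
of first order logic $\loo$ by a set $\QQ$ of such quantifiers. These
logics are closed under substitution and relativization, also with
parameters, and on finite structures every regular logic is equivalent to
one of them. We write $\Lg\le\Lg'$ if every $\Lg$-sentence is equivalent on
finite structures to an $\Lg'$-sentence. A logic $\Lg^*$ with a certain
property is the {\em strongest} one if $\Lg\le\Lg^*$ for all $\Lg$ with
that property. A {\em type} is a complete atomic type, regarded as a
quantifier-free formula.

Let $P_n(\phi)$ be the probability of the sentence $\phi$ in a uniformly
random structure on $[n]=\{1,\ldots,n\}$. ``Almost surely'' means with
probability tending to $1$ as $n\to\infty$. A logic {\em obeys the zero-one
law} if $P_n(\phi)$ tends to $0$ or $1$ for each of its sentences, in every
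vocabulary. A {\em rate} is a non-increasing function $\eps$ from the
positive integers to $(0,1)$ which tends to $0$. The law holds {\em with
rate $\eps$} if, for each $\phi$, the distance of $P_n(\phi)$ from its
limit is $O(\eps(n))$; the constant may depend on $\phi$. A logic {\em
collapses} if for each of its formulas $\phi(\vec x)$ there is a
quantifier-free $\theta(\vec x)$, possibly $\top$ or $\bot$, such that
$\forall\vec x(\phi\leftrightarrow\theta)$ holds almost surely.

\begin{thm} {\rm\cite{GKLT,Fag}}
The logic $\loo$ obeys the zero-one law and collapses. For each sentence
the convergence is exponentially fast.
\end{thm}

We first show that a logic which does not collapse has sentences that
converge slowly.

\begin{lem}\label{sparse}
Suppose $\Lg$ obeys the zero-one law and does not collapse. Then $\Lg$ has
a formula $\chi(y)$ and a sentence $\psi$ such that:
\begin{enumerate}
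\item $P_n(\exists y\chi)\to1$.
\item $P_n(\psi)\to0$.
\item For all large $n$, the expected number of elements satisfying $\chi$
in a random structure on $[n]$ is at most $2nP_n(\psi)$.
\end{enumerate}
\end{lem}

\proof Among the formulas that are not almost surely equivalent to a
quantifier-free one, let $\phi$ have the fewest free variables. Let $\tau$
be its vocabulary. By the zero-one law $\phi$ is not a sentence, so we can
write it as $\phi(\vec x,y)$ with $\vec x$ of length $k\ge0$. For some type
$t(\vec x,y)$, the formula $t\wedge\phi$ is not almost surely equivalent to
a quantifier-free one. By minimality, $t$ says that its variables are
distinct. Let $s$ be the restriction of $t$ to $\vec x$, and consider
\begin{equation}\label{both}
\exists y(t\wedge\phi)\wedge\exists y(t\wedge\neg\phi).
\end{equation}
By minimality again, either almost surely no tuple satisfies (\ref{both}),
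or almost surely every tuple of type $s$ does. In the first case
$t\wedge\phi$ would be almost surely equivalent to
$t\wedge\exists y(t\wedge\phi)$, and hence to a quantifier-free formula. So
the second case holds.

We now replace parameters by random relations. Let $u$ be a type of $r$
distinct variables. Take a unary symbol $U$, and a symbol $R_p$ for each
$R\in\tau$ and each way $p$ of filling a proper, possibly empty, subset of
the argument places of $R$ with numbers from $[r]$. The arity of $R_p$ is
the number of places left open. A structure $\mb$ for these symbols
determines a $\tau$-structure $\mb^u$ on $U\cup\{c_1,\ldots,c_r\}$, where
the $c_i$ are new elements: $\vec c$ has the type $u$, and an atomic
statement that involves elements of $U$ is decided by the corresponding
$R_p$. If $\mb$ is random, then, given $U$, the structure $\mb^u$ is
uniformly distributed subject to $u(\vec c)$. If $\mb$ has $r$ elements
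outside $U$, any $r$ such elements can serve as $\vec c$. Then $\Lg$ can
express in $\mb$ that a formula holds in $\mb^u$.

Let $\chi(y)$ say that at least $k$ elements are outside $U$, that
$y\in U$, and that $\mb^s\models(t\wedge\phi)(\vec c,y)$. Let $\psi$ say
that at least $k+1$ elements are outside $U$ and
$\mb^t\models\phi(\vec c)$. By the zero-one law we get 2, after replacing
$\phi$ by $\neg\phi$ if necessary. The set $U$ and its complement are
almost surely large, and $s$ has a fixed positive probability. Hence 1
follows from the statement about (\ref{both}).

Let $q(m)$ be the probability of $\phi(1,\ldots,k+1)$ in a random
$\tau$-structure on $[m]$, given $t(1,\ldots,k+1)$. Let $B_n$ have the
binomial distribution with parameters $n$ and $1/2$. The probability that a
given element satisfies $\chi$ is at most
\[
{\textstyle\frac12}\,\Ex\,q(B_{n-1}+k+1)\ \le\ \Ex\,q(B_n+k+1)
\ =\ P_n(\psi)+O(n^k2^{-n}).
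\]
So the expectation in 3 is at most $nP_n(\psi)+o(1)$. By 1 it is at least
$1-o(1)$, and 3 follows. \qed

\begin{pro}\label{slowsent}
Suppose $\Lg$ obeys the zero-one law and does not collapse. Then for every
$\gamma>0$ there is an $\Lg$-sentence $\psi^*$ such that $P_n(\psi^*)\to0$
and $P_n(\psi^*)\ge n^{-\gamma}$ for all large $n$.
\end{pro}

\proof Take $\chi$ and $\psi$ from Lemma~\ref{sparse}, in a common
vocabulary. Let $\sigma_0,\sigma_1,\ldots$ be disjoint copies of that
vocabulary. Let $S_0$ be the universe, and let $S_{j+1}$ be the set defined
by $\chi$ in the $\sigma_j$-structure induced on $S_j$. If $S_j$ is empty,
so is $S_{j+1}$. Let $\psi_j$ say that $S_j\ne\emptyset$ and that this
structure satisfies $\psi$. Given $S_j$, the $\sigma_j$-structure on it is
uniformly random. Thus $P_n(\psi_j)=\Ex\,p(|S_j|)$, where $p(m)=P_m(\psi)$
and $p(0)=0$.

We show by induction that $|S_j|\to\infty$ in probability. If this holds
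for $j$, then $S_{j+1}$ is almost surely non-empty. Suppose that for some
$r\ge1$ the probability of $|S_{j+1}|=r$ does not tend to $0$. Then it
tends to $1$. For a new unary symbol $W$, the probability of
$S_{j+1}\subseteq W$ then tends to $2^{-r}$, contrary to the zero-one law.

Let $J=\lceil4/\gamma\rceil$ and $\psi^*=\psi_0\vee\ldots\vee\psi_{J-1}$.
By the above, $P_n(\psi^*)\to0$. For given $n$, call $m$ {\em light} if
$p(m)<n^{-\gamma/2}/2$. Suppose $|S_j|=m$ is light and is large enough for
part 3 of Lemma~\ref{sparse}. Then the conditional expectation of
$|S_{j+1}|$ is at most $mn^{-\gamma/2}$, so $|S_{j+1}|\le mn^{-\gamma/4}$
except with probability at most $n^{-\gamma/4}$. If this happens $J$ times,
then $|S_J|\le1$. Since all $|S_j|$ tend to infinity, the probability that
$|S_0|,\ldots,|S_{J-1}|$ are all light tends to $0$. Hence for each large
$n$ there is $j<J$ such that $|S_j|$ fails to be light with probability at
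least $1/(2J)$. Then
$P_n(\psi^*)\ge P_n(\psi_j)\ge n^{-\gamma/2}/(4J)\ge n^{-\gamma}$. \qed

\begin{lem}\label{join}
Suppose $\loo$ obeys the zero-one law with rate $\eps$, and every logic
that obeys the law with rate $\eps$ collapses. Then there is a strongest
logic obeying the law with rate $\eps$.
\end{lem}

\proof Let $\QQ$ consist of all $Q$ such that $\loo(Q)$ obeys the law with
rate $\eps$. Every logic with this rate is generated by a subset of $\QQ$,
so it suffices to show that $\loo(\QQ)$ has the rate. By induction, each of
its formulas is equivalent to a quantifier-free one except with probability
$O(\eps(n))$. Indeed, let $\phi$ be obtained by applying $\exists$, or some
$Q\in\QQ$, to quantifier-free formulas. Then $\phi$ lies in a logic with
rate $\eps$, and this logic collapses. So some sentence
$\forall\vec x(\phi\leftrightarrow\theta)$ of that logic, with $\theta$
quantifier-free, has probability tending to $1$. This probability is
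therefore $1-O(\eps(n))$. \qed

Call a rate $\eps$ {\em slow}, or subpolynomial, if for every $\gamma>0$ we
have $\eps(n)\ge n^{-\gamma}$ for all large $n$. If $\eps$ is not slow,
then for some $\gamma>0$ we have $\eps(n)<n^{-2\gamma}$ infinitely often,
and the sentence $\psi^*$ of Proposition~\ref{slowsent} does not converge
with rate $\eps$. With Lemma~\ref{join} this gives:

\begin{cor}\label{fast}
Suppose $\loo$ obeys the zero-one law with rate $\eps$, and $\eps$ is not
slow. Then every logic that obeys the law with rate $\eps$ collapses, and
there is a strongest such logic.
\end{cor}

One cannot conclude that these logics are equivalent to $\loo$ on all
finite structures: the logic of \cite{KV} is stronger than $\loo$, and its
sentences converge exponentially fast.

We turn to slow rates, for which we construct two quantifiers that are
harmless separately but not together. This way of ruling out a strongest
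logic was used for compactness and L\"owenheim-Skolem properties in
\cite{SV}. Our quantifiers are sparse random classes of graphs. That idea
is due to Shelah \cite{Sh}. So is the plan of analysing such a quantifier
by adding random relations with symmetries, after showing that definable
graphs are isomorphic only for trivial reasons. We need a prescribed rate,
arbitrary vocabularies and graphs with marked vertices, so we give a
complete proof.

Fix a slow rate $\eps$ and let $\rho(m)=\min\{1/3,\eps(m^2)\}$. Then $\rho$
is non-increasing and $\rho(n)=n^{-o(1)}$. A function of $n$ is {\em
negligible} if it is $O(n^{-d})$ for every $d$.

\begin{dfn}
In a {\em symmetric vocabulary} $\sigma$, each symbol $R$ of arity $r\ge1$
comes with a group $\Gamma_R$ of permutations of $[r]$. A {\em cell} on a
set $V$ consists of a symbol $R$ and a $\Gamma_R$-orbit of $r$-tuples of
distinct elements of $V$. It {\em involves} the entries of these tuples. A
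$\sigma$-structure on $V$ is an assignment of truth values to the cells;
its relations are false of tuples with repetitions.
\begin{enumerate}
\item A $\sigma$-structure on $[n]$ is {\em $l$-rich} if, for every
$A\subseteq[n]$ with $|A|\le l$, every assignment to the cells on
$A\cup\{y\}$ that involve $y$ is realized by at least $n^{2/3}$ elements
$y\notin A$.
\item A random $\sigma$-structure on $[n]$ is {\em loose} if there are
independent variables $\zeta_w$, uniform on $[0,1]$, one for each cell $w$,
such that $w$ is true whenever $\zeta_w\le\rho(n)$ and false whenever
$\zeta_w>1/2$. An assignment to some of the cells is {\em forced} if it
follows from the values $\zeta_w$ by this rule.
\end{enumerate}
\end{dfn}

A given assignment to $r$ cells is forced with probability at least
$\rho(n)^r$, and these events are independent for disjoint sets of cells.
This is all that we use about loose structures, so the bounds below are
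uniform in them.

Let $\mm_\sigma$ be the countably infinite $\sigma$-structure in which
every assignment as in 1 is realized, over every finite set $A$. It is
homogeneous and has elimination of quantifiers, and its theory is
axiomatized by these extension properties. Hence a first order sentence
true in $\mm_\sigma$ is true in all $l$-rich structures, once $l$ is large
enough.

\begin{lem}\label{rich}
For fixed $\sigma$ and $l$, a loose $\sigma$-structure is $l$-rich except
with negligible probability.
\end{lem}

\proof Fix $A$ and an assignment. Different elements $y$ use disjoint sets
of cells. So the number of realizations dominates a binomial variable with
mean $n^{1-o(1)}$. By Chernoff's bound it is below $n^{2/3}$ with
probability at most $\exp(-n^{1-o(1)})$. There are only polynomially many
choices of $A$ and the assignment. \qed

\begin{dfn}
A {\em marked graph} is a graph with a distinguished set of vertices. Two
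distinct vertices are {\em twins} if every other vertex is adjacent to both
or to neither.

Fix $k$. A {\em scheme} $H$ over $\sigma$ is a triple of quantifier-free
formulas $\delta(x,\vec z)$, $E(x,y,\vec z)$, $Z(x,\vec z)$, with $\vec z$
of length at most $k$. For a tuple $\vec a$ in a $\sigma$-structure,
$H(\vec a)$ is the set defined by $\delta(x,\vec a)$, with the relations
defined on it by $E$ and $Z$. The tuple $\vec a$ is {\em good} for $H$ if
$H(\vec a)$ is a marked graph without twins and with more than $k$
vertices. An isomorphism $H(\vec a)\to H'(\vec b)$ is {\em trivial} if it
fixes every vertex that is not an entry of $\vec a$ or $\vec b$.
\end{dfn}

Goodness is first order definable. So is the existence of a trivial
isomorphism, since such a map is determined by the images of at most $2k$
elements. In a $k$-rich structure on $[n]$, if $\vec a$ is good, then
$H(\vec a)$ has a vertex outside $\vec a$, and hence at least $n^{2/3}$
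such vertices.

\begin{lem}\label{iso}
Let $H$ and $H'$ be schemes, and consider a loose structure on $[n]$.
\begin{enumerate}
\item Except with negligible probability, every isomorphism
$H(\vec a)\to H'(\vec b)$ with $\vec a$ good is trivial.
\item For a marked graph $F$, the probability that $H(\vec a)\cong F$ for
some good $\vec a$ is negligible, uniformly in $F$.
\end{enumerate}
\end{lem}

\proof By Lemma~\ref{rich} we need only bound these probabilities on the
event that the structure is $(2k+2)$-rich. Let $E$ and $E'$ be the edge
formulas of the two schemes. Let $\vec a$ be good, and let $A$ be the set
of its entries. For distinct $x,y\notin A$, the {\em cross cells} of
$\{x,y\}$ over $A$ are the cells on $A\cup\{x,y\}$ that involve both $x$
and $y$. They determine the truth value of $E(x,y,\vec a)$, once the types
of $x$ and of $y$ over $\vec a$ are given.

For distinct vertices $x,y$ of $H(\vec a)$ outside $A$, say that $y$ is
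{\em sensitive} to $x$ if both truth values of $E(x,y,\vec a)$ can be
obtained by varying the cross cells. This depends only on the two types.
For each vertex $x\notin A$ some vertex is sensitive to $x$, since
otherwise $x$ and any other element of the same type would be twins. By
richness, at least $n^{2/3}$ vertices are sensitive to $x$.

For part 1, suppose $\pi:H(\vec a)\to H'(\vec b)$ is a non-trivial
isomorphism. Let $B$ be the set of entries of $\vec b$, let $C=A\cup B$,
and take a vertex $x\notin C$ with $\pi x\ne x$. We describe a new element
$y$ over $C\cup\{x,\pi x\}$. First assign the cells that involve $y$ but
not $x$, so that $y$ has the type over $\vec a$ of a vertex sensitive to
$x$. This decides $E'(\pi x,y,\vec b)$, because $x\notin B\cup\{\pi x\}$.
Then assign the cells that involve both $x$ and $y$, so that
$E(x,y,\vec a)$ gets the opposite value. Every realization of this
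description is a vertex of $H(\vec a)$ that is moved by $\pi$. Thus $\pi$
moves at least $n^{2/3}$ vertices.

It follows that for large $n$ there are at least $n^{4/3}/2$ pairs $(x,y)$
such that $\pi x\ne x$, the vertex $y$ is sensitive to $x$, $y\ne\pi x$,
and none of $x,y,\pi x,\pi y$ is in $C$. For such a pair
$\{x,y\}\ne\{\pi x,\pi y\}$. Choose $N=\lceil n^{5/4}\rceil$ of them so
that the $2N$ sets $\{x,y\}$ and $\{\pi x,\pi y\}$ are all distinct. This
can be done greedily, as each choice excludes at most $8$ pairs. The cross
cells of the sets $\{x,y\}$ over $A$ and of the sets $\{\pi x,\pi y\}$ over
$B$ now form $2N$ disjoint families. For each chosen pair there is an
assignment to its two families which makes $E(x,y,\vec a)$ and
$E'(\pi x,\pi y,\vec b)$ differ. Since $\pi$ is an isomorphism, none of
these $N$ assignments is forced.

The pairs and the assignments can be chosen as a function of the following
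data: $\vec a$, $\vec b$, $\pi$, and the types of all elements over
$\vec a$ and over $\vec b$. There are $n^{O(n)}$ possibilities for the
data. For each fixed possibility, the probability that none of its $N$
assignments is forced is at most
\[
(1-\rho(n)^r)^N\le\exp(-n^{5/4-o(1)}),
\]
where $r$ is a constant. Summing over the data proves part 1.

For part 2 we may assume that $F$ has at most $n$ vertices. Given an
isomorphism $\pi:H(\vec a)\to F$, choose $N$ pairs $(x,y)$ with $y$
sensitive to $x$ and with distinct sets $\{x,y\}$. For each of them assign
the cross cells so that $E(x,y,\vec a)$ disagrees with the adjacency of
$\pi x$ and $\pi y$ in $F$. None of these assignments is forced, and the
same count applies. \qed

The next lemma is an instance of weak elimination of imaginaries, which is
well known for structures with free amalgamation.

\begin{lem}\label{support}
Let $H_1,\ldots,H_i$ be schemes over $\sigma$. Consider the pairs
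$(j,\vec a)$ with $\vec a$ good for $H_j$ in $\mm_\sigma$. Write
$(j,\vec a)\sim(j',\vec b)$ if there is a trivial isomorphism
$H_j(\vec a)\to H_{j'}(\vec b)$. Then $\sim$ is an equivalence relation,
and its classes form finitely many orbits under the automorphisms of
$\mm_\sigma$. For each orbit $O$ there are
\begin{enumerate}
\item a type $t_O$ of distinct variables, possibly none,
\item a group $\Gamma_O$ of permutations of these variables which preserves
$t_O$,
\item a definable map $f_O$ from the tuples of type $t_O$ onto $O$, whose
fibers are the $\Gamma_O$-orbits.
\end{enumerate}
\end{lem}

\proof The uniformly random $\sigma$-structure is loose. So by
Lemmas~\ref{rich} and~\ref{iso}, for every $l$ there is an $l$-rich
structure in which $\sim$ is just isomorphism. Hence $\sim$ is an
equivalence relation in $\mm_\sigma$. There are finitely many orbits
because there are finitely many types of tuples of length at most $k$.

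Say that a finite set {\em supports} a class $e$ if every automorphism that
fixes the set pointwise fixes $e$. The entries of any member of $e$ form a
support. We show that if $A$ and $B$ support $e$, then so does
$C=A\cap B$. Let $g$ be an automorphism fixing $C$ pointwise.

Assume first that $gA\cap A=C$. By the extension properties there is a copy
$B^*$ of $B$ which has the same type over $A$ as $B$, and the same type
over $gA$ as $gB$. These two demands are compatible, since they overlap
only in the cells on $B^*$. By homogeneity there are an automorphism $h$
fixing $A$ pointwise and an automorphism $h'$ fixing $gA$ pointwise such
that $h$ and $h'g$ agree on $B$. Then $e=he=h'ge=ge$. For general $g$,
choose $g'$ fixing $C$ pointwise with $g'A\cap(A\cup gA)=C$. The first case
applies to $g'$ and to $g^{-1}g'$, so $ge=g'e=e$.

Thus every class has a least support. Pick $e\in O$, let $\vec c$ list its
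least support, and let $t_O$ be the type of $\vec c$. Put
$f_O(g\vec c)=ge$ for all automorphisms $g$. This map is invariant under
automorphisms and therefore definable. Let $\Gamma_O$ be the group induced
on $\vec c$ by the automorphisms that fix $e$. Two tuples with the same
image list the least support of that image, so the fibers are the
$\Gamma_O$-orbits. \qed

\begin{thm}\label{main}
Suppose $\eps$ is a slow rate and $\CC$ is a class of finite graphs closed
under isomorphism. Then there are classes $K_1$ and $K_2$ of marked graphs
such that $\loo(Q_{K_1})$ and $\loo(Q_{K_2})$ obey the zero-one law with
rate $\eps$, while some sentence of $\loo(Q_{K_1},Q_{K_2})$ agrees with
$\CC$ on almost all graphs.
\end{thm}

\proof For each isomorphism type $F$ of marked graphs without twins, choose
$\xi_F$ independently and uniformly from $[0,1]$. Let
\[
K(\xi)=\{F:\xi_F\le\rho(|F|)\}.
\]
We show that for almost every $\xi$ the logic $\loo(Q_{K(\xi)})$ obeys the
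law with rate $\eps$. As there are only countably many sentences, we may
fix one, say $\phi$, with vocabulary $\tau$. Let $k$ be the number of its
variables. There are finitely many possibilities for the members of
$K(\xi)$ with at most $k$ vertices. So we may replace these members by a
fixed class $K_0$, and let only the larger graphs depend on $\xi$. Call the
resulting class $K$. Let $\phi_1,\ldots,\phi_s$ list the subformulas of
$\phi$ that begin with $Q_K$, each after its own subformulas.

First we define symmetric vocabularies
$\sigma_0\subseteq\ldots\subseteq\sigma_s$, schemes $H_i$ and
quantifier-free $\sigma_i$-formulas $\theta_i$. They do not depend on $n$
or $\xi$. The vocabulary $\sigma_0$ has a symbol with trivial group for
each $R\in\tau$ and each pattern of equalities among its arguments. We
identify $\tau$-structures with $\sigma_0$-structures.

Suppose the definitions have been made below $i$. In the three arguments of
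$\phi_i$, replace the outermost subformulas $\phi_j$ by $\theta_j$, and
eliminate the remaining quantifiers in $\mm_{\sigma_{i-1}}$. The result is
the scheme $H_i$. Apply Lemma~\ref{support} to $H_1,\ldots,H_i$ over
$\sigma_{i-1}$. Call an orbit {\em new} if its classes contain no pair
$(j,\vec a)$ with $j<i$. Call a new orbit $O$ {\em global} if $t_O$ has no
variables; it then consists of one class. To get $\sigma_i$, add a symbol
$R_O$ with the group $\Gamma_O$ for every new orbit $O$ that is not global.
Let $\theta_i(\vec z)$ be quantifier-free and equivalent in
$\mm_{\sigma_i}$ to the disjunction of:
\begin{enumerate}
\item[(a)] $H_i(\vec z)\in K_0$.
\item[(b)] $\vec z$ is good for $H_i$, and $(i,\vec z)\sim(j,\vec b)$ for
some $j<i$ and some good $\vec b$ with $\theta_j(\vec b)$.
\item[(c)] $(i,\vec z)\in f_O(\vec c)$ for some new non-global $O$ and some
$\vec c$ of type $t_O$ with $R_O(\vec c)$.
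\end{enumerate}
Finally, replace the outermost $\phi_j$ in $\phi$ by $\theta_j$. Let $v$ be
the truth value of the resulting first order sentence in $\mm_{\sigma_s}$.
We have used finitely many first order facts about the structures
$\mm_{\sigma_i}$, including the conclusions of Lemma~\ref{support}. Choose
$l\ge2k+2$ so large that they all hold in $l$-rich structures.

Now fix $n$ and carry out the following experiment, which may {\em fail}.
Draw a random $\tau$-structure $\mb_0$ on $[n]$. At step $i=1,\ldots,s$ we
expand $\mb_{i-1}$ to a $\sigma_i$-structure $\mb_i$. The experiment fails
unless $\mb_{i-1}$ is $l$-rich and all isomorphisms
$H_j(\vec a)\to H_{j'}(\vec b)$ in it, with $j,j'\le i$ and $\vec a$ good,
are trivial. If there has been no failure so far, each class $f_O(\vec c)$
of a new orbit determines an isomorphism type $F$ of marked graphs, and we
{\em look up} $\xi_F$.
\begin{enumerate}
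\item If $O$ is not global, $R_O(\vec c)$ is made true just when $F\in K$.
\item If $O$ is global and $F\in K$, the experiment fails.
\end{enumerate}
Every cell of $\sigma_i\setminus\sigma_{i-1}$ that gets no value in this
way, for instance because of an earlier failure, receives a fresh uniform
variable $\zeta$. It is made true just when $\zeta\le\rho(n)$. At the end,
the experiment also fails if $\mb_s$ is not $l$-rich.
\medskip

\noindent{\bf Claim 1.} If the experiment does not fail, then $\phi$ has
the truth value $v$ in $\mb_0$.
\medskip

We show by induction that $\phi_i$ is equivalent to $\theta_i$ in $\mb_i$.
By the induction hypothesis and richness, $\phi_i(\vec a)$ says that
$H_i(\vec a)\in K$. If $\vec a$ is not good, this is expressed by (a).
Suppose $\vec a$ is good. If the orbit of its class is not new, (b) gives
the right answer. If it is new and not global, (c) does. If it is global,
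then $H_i(\vec a)\notin K$, and (a), (b) and (c) are false. Since $\mb_s$
is $l$-rich, the claim follows.
\medskip

\noindent{\bf Claim 2.} When $\xi$ is random, each $\mb_i$ is loose, and
the experiment fails with probability $O(\eps(n))$.
\medskip

The structure $\mb_0$ is loose. Suppose graphs are looked up at step $i$.
Then $\sim$ coincides with isomorphism in $\mb_{i-1}$. So different cells
and different global orbits correspond to different types $F$. None of
these was looked up earlier, because the orbits are new. Given everything
seen so far, their values $\xi_F$ are therefore independent and uniform,
and we use them as the variables $\zeta_w$. Moreover
$n^{2/3}\le|F|\le n$, so
\[
\rho(n)\le\rho(|F|)\le\min\{1/3,\eps(n)\}.
\]
This shows that $\mb_i$ is loose. It also shows that each of the boundedly
many global orbits causes failure with probability at most $\eps(n)$. The
other causes of failure have negligible probability by Lemmas~\ref{rich}
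and~\ref{iso}, and negligible functions are $O(\eps(n))$.
\medskip

Let $X_n(\xi)$ be the probability of failure when $\xi$ is held fixed.
\medskip

\noindent{\bf Claim 3.} For almost every $\xi$ we have
$X_n(\xi)=O(\eps(n))$.
\medskip

We bound the variance of $X_n$. Let $\alpha$ denote the random choices of
the experiment other than $\xi$. Run the experiment twice, on independent
inputs $(\alpha,\xi)$ and $(\alpha',\xi')$. Both runs fail with probability
$(\Ex X_n)^2$. Let $S$ be the set of types looked up in the first run; it
has at most $sn^k$ elements. The structures of the second run are loose and
independent of $S$. By part 2 of Lemma~\ref{iso}, the second run looks up a
member of $S$ only with negligible probability.

Let $\xi''$ agree with $\xi$ on $S$ and with $\xi'$ elsewhere. Replacing
the coordinates that have not been looked up by independent copies
preserves the product distribution. So $\xi''$ is distributed like $\xi$
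and is independent of $(\alpha,\alpha')$. Hence the runs on
$(\alpha,\xi'')$ and $(\alpha',\xi'')$ both fail with probability
$\Ex X_n^2$. The first of them is identical with the run on $(\alpha,\xi)$.
The second is identical with the run on $(\alpha',\xi')$, unless the latter
looks up a member of $S$. Thus $\Ex X_n^2-(\Ex X_n)^2$ is negligible.

Since $\eps$ is slow, Chebyshev's inequality shows that
$X_n>\Ex X_n+\eps(n)$ has negligible probability. The claim follows from
the Borel-Cantelli lemma and Claim 2.
\medskip

By Claims 1 and 3, the logic $\loo(Q_{K(\xi)})$ obeys the zero-one law with
rate $\eps$ for almost every $\xi$. Now put
\[
\xi^*_F=\left\{\begin{array}{ll}
\xi_F&\mbox{if the underlying graph of $F$ is in $\CC$,}\\
1-\xi_F&\mbox{otherwise,}
\end{array}\right.
\]
and let $K_1=K(\xi)$ and $K_2=K(\xi^*)$. The family $\xi^*$ has the same
distribution as $\xi$. So for almost every $\xi$ both logics
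$\loo(Q_{K_i})$ obey the law with rate $\eps$. Since $\rho\le1/3$, the
class $K_1\cap K_2$ consists of the members of $K_1$ whose underlying graph
is in $\CC$. Consider the sentence which says of a graph $G$ that
\begin{equation}\label{sentence}
\exists z\,\bigl((G,\{z\})\in K_1\wedge(G,\{z\})\in K_2\bigr).
\end{equation}
It holds just when $G\in\CC$ and $(G,\{z\})\in K_1$ for some $z$.

Almost all graphs have no non-trivial automorphism \cite{ER}. If $G$ is
such a graph on $[n]$, it has no twins, and the $n$ marked graphs
$(G,\{z\})$ are pairwise non-isomorphic. The probability that none of them
is in $K_1$ is $(1-\rho(n))^n$, which is summable. So for almost every
$\xi$, the proportion of graphs on $[n]$ with no such $z$ tends to $0$.
Then (\ref{sentence}) agrees with $\CC$ on almost all graphs. \qed

Take for $\CC$ the graphs with an even number of vertices. If a logic
extends both $\loo(Q_{K_1})$ and $\loo(Q_{K_2})$, it can express
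(\ref{sentence}), whose probability on the random graph has no limit. The
random graph is definable from a random binary relation $R$: join $x$ and
$y$ when exactly one of $R(x,y)$ and $R(y,x)$ holds. So such a logic
violates the zero-one law. Together with Corollary~\ref{fast} this gives:

\begin{cor}\label{none}
\begin{enumerate}
\item There is no strongest logic with the zero-one law. This remains true
if the law is required only for random graphs, or if the probabilities are
only required to converge.
\item Suppose $\loo$ obeys the zero-one law with rate $\eps$. There is a
strongest logic obeying the law with rate $\eps$ if and only if $\eps$ is
not slow.
\end{enumerate}
\end{cor}

Maximal logics with the zero-one law do exist. The law passes to unions of
chains of sets of quantifiers, so by Zorn's lemma every logic with the law
has a maximal extension with the law. By Corollary~\ref{none} there are at
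least two inequivalent maximal logics.

Proposition~\ref{slowsent} applies in particular to logics that are closed
under interpretations on tuples. We have not proved Theorem~\ref{main} for
the vectorizations of our quantifiers. Also, these quantifiers are chosen
at random, so they do not answer the request in \cite{Sh} for a reasonably
defined example.

In Corollary~\ref{fast} one exponent serves for all sentences. We do not
know whether a logic must collapse if each of its sentences converges at a
polynomial rate of its own.

\end{document}
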